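\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Superlinear lower bounds for randomized submodular maximization\\ over partition matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone submodular function can be maximized over any $n$-element matroid within a factor $1-1/\ee-\eps$ using $n\cdot\mathrm{poly}(1/\eps,\log n)$ queries. We ask whether the dependence on $1/\eps$ can be made polylogarithmic, and whether the optimal ratio $1-1/\ee$ itself can be reached in nearly-linear time. We consider randomized algorithms that succeed with constant probability. For the kinds of queries made by continuous greedy and local search, the answer to both questions is negative, already for partition matroids.

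Let $\ell=\ln\min\{n,1/\eps\}$. An algorithm whose queries are unions of $O(1)$ independent sets and a sample from a fractional solution needs $n\cdot\exp(\Omega(\sqrt{\ell}))$ queries. This follows from a lower bound on a weighted query count that holds for all algorithms. An algorithm that queries only independent sets needs $n\cdot\min\{n,1/\eps\}^{\Omega(1)}$ queries, which is $n^{1+\Omega(1)}$ for the ratio $1-1/\ee$. In contrast, we show that $O(n\log r)$ such queries give the ratio $1-1/\ee$ on a uniform matroid of rank $r$.

In our hard instances, a single element has a slightly larger marginal value than its competitors on fractional solutions. We hide this advantage under a random polynomial that vanishes on every basis. The advantage does not belong to the space from which the polynomial is drawn, but it agrees with a member of that space on a typical short list of integral queries.
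\end{abstract}

\section{Introduction}

Maximizing a monotone submodular function subject to a matroid constraint is a basic problem in combinatorial optimization. Its approximability is settled. The continuous greedy algorithm achieves the ratio $1-1/\ee$~\cite{CCPV11}, and no larger constant can be achieved with polynomially many value queries~\cite{NW78}. Much of the later work asks how quickly this ratio can be reached.

Badanidiyuru and Vondr\'ak~\cite{BV14} gave a fast implementation of continuous greedy with ratio $1-1/\ee-\eps$. Ene and Nguyen~\cite{EN19} obtained running time $n\cdot\mathrm{poly}(1/\eps,\log n)$ for partition and graphic matroids. Henzinger, Liu, Vondr\'ak and Zheng~\cite{HLVZ23} extended this to laminar and transversal matroids, and noted that their running times cannot be improved without improving continuous greedy itself. After further progress on general matroids~\cite{BFS17,KT24,BF24}, Terao~\cite{Ter26} showed that $n\cdot\mathrm{poly}(1/\eps,\log n)$ queries suffice for every matroid.

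All these algorithms pay at least a polynomial in $1/\eps$, so none is nearly linear at the ratio $1-1/\ee$ itself. There are reasons to hope for more. Under a cardinality constraint, $O(n\log(1/\eps))$ queries give expected ratio $1-1/\ee-\eps$~\cite{MBKVK15,BFS17}. For partition matroids, Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26} obtain the same bound given an oracle for the multilinear extension. With a value oracle their bound is $O(n\eps^{-2}\log^2(1/\eps))$. This raises the question of whether the cost of estimating the multilinear extension can be avoided.

\subsection{Our contributions}

We work with partition matroids in which an independent set has at most one element from each part. These matroids are graphic, laminar and transversal, so our lower bounds apply to each class studied in~\cite{EN19,HLVZ23}.

Suppose that a randomized algorithm queries the sets $S_1,S_2,\dots$ on input $f$. Its \emph{load} on a given partition matroid is
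\[
\sup_f\ \max_{\text{parts }P}\ \E\sum_i 2^{|S_i\cap P|}.
\]
The load is at least the expected number of queries. For the usual algorithms, the two agree up to a constant factor.

\begin{observation}\label{obs:load}
Suppose that every query is contained in the union of $T$ independent sets and a set $R$ obtained by independently rounding a point $x$ of the matroid polytope. Suppose also that the number of queries using $R$ is fixed before $R$ is drawn. Then the load is at most $2^T\ee$ times the expected number of queries.
\end{observation}
\begin{proof}
For every part $P$ we have $\E\,2^{|R\cap P|}=\prod_{e\in P}(1+x_e)\le\ee$.
\end{proof}

Queries of this form, with $T=O(1)$, are the ones used by continuous greedy~\cite{CCPV11,BV14,EN19,HLVZ23}, by non-oblivious and protected local search~\cite{FW14,BF24,Ter26}, and by the Poisson process~\cite{GKSS26}.

Call an algorithm \emph{$\eps$-successful} if, for every monotone submodular $f$, it returns a $(1-1/\ee-\eps)$-approximation with probability at least $1/100$. We allow $\eps=0$, and we write $\ell=\ln\min\{n,1/\eps\}$.

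\begin{theorem}\label{thm:load}
There is a constant $c>0$ such that, whenever $\ell$ is sufficiently large, there is a partition matroid on $n$ elements on which every $\eps$-successful algorithm has load at least $n\cdot\exp(c\sqrt{\ell})$.
\end{theorem}

Thus no algorithm whose queries are as in Observation~\ref{obs:load}, with $T=O(1)$, is $\eps$-successful with $n\cdot\mathrm{polylog}(n/\eps)$ queries for all $n$ and $\eps$. This holds however it chooses these queries and however it processes the answers. If $f$ may be evaluated only on feasible solutions, the bound becomes polynomial.

\begin{theorem}\label{thm:feasible}
Whenever $\ell$ is sufficiently large, there is a partition matroid on $n$ elements with the following property. Every $\eps$-successful algorithm that queries only independent sets makes, on some input, at least $n\cdot\min\{n,1/\eps\}^{1/700}$ queries in expectation.
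\end{theorem}

A cardinality constraint behaves differently.

\begin{theorem}\label{thm:uniform}
On a uniform matroid of rank $r\ge2$, a $(1-1/\ee)$-approximation can be found with probability at least $2/3$ using $O(n\log r)$ queries in expectation, all on independent sets.
\end{theorem}

Uniform and partition matroids have the same approximation threshold. Theorems~\ref{thm:feasible} and~\ref{thm:uniform} show that the costs of reaching it with feasible queries are polynomially separated.

The task in our lower bounds is solvable in polynomial time even for $\eps=0$. On a matroid of rank $r$, one can guess the most valuable element of an optimum, contract it, and run a $(1-1/\ee-1/(3r))$-approximation algorithm.

To our knowledge, these are the first superlinear lower bounds for randomized algorithms at a ratio of at most $1-1/\ee$. The closest earlier results are the following.
\begin{itemize}
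\item The known lower bounds for randomized algorithms at constant ratios below $1-1/\ee$ are at most linear in $n$~\cite{Kuh21,LFKK22,PR25}. They allow arbitrary queries.
\item \emph{Deterministic} algorithms need $\Omega(n^{4/3})$ queries for the ratio $1-1/\ee$, even under a cardinality constraint~\cite[Theorem~18]{FGA26}. By Theorem~\ref{thm:uniform}, that bound has no randomized analogue.
\item Li, Liu and Vondr\'ak~\cite{LLV20} proved that the number of adaptive \emph{rounds} must be polynomial in $1/\eps$. Their result also concerns a cardinality constraint.
\item Pedramfar and Aggarwal~\cite{PA26} determined the ratios attainable with polynomially many feasible queries. Restricting queries to independent sets leaves the threshold at $1-1/\ee$.
\end{itemize}

\paragraph{What we do not prove.}
We do not prove a superlinear bound on the unweighted number of arbitrary queries. Our instances can be solved quickly by querying sets with many elements from one part. Our bounds also concern success with constant probability. They do not apply to a guarantee on the expected value alone, since converting such a guarantee takes $O(1/\eps)$ repetitions. Both questions remain open. We have not tried to optimize the exponents.

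\subsection{Technical overview}

\paragraph{The optimum cannot be hidden completely.}
We start from the idea of Nemhauser and Wolsey~\cite{NW78} of planting an optimum $O$ whose elements look like all the others. We want $f(O)\approx1$, while every basis the algorithm can find has value slightly \emph{below} $1-1/\ee$. The obstacle is the inequality
\begin{equation}\label{eq:greedy}
\sum_{o\in O}\big(f(S+o)-f(S)\big)\ \ge\ f(O)-f(S).
\end{equation}
If the elements of $O$ were exactly like the others, continuous greedy would reach $1-1/\ee$ using the others. So some element of $O$ must have a larger marginal value than its competitors. We give this entire advantage to one element $o_0$, which lies in a part containing half of the ground set.

\paragraph{Noise that cannot be exploited.}
We hide the advantage by adding much larger random noise to the marginal value of every element in that part. Under a cardinality constraint, greedy would profit from such noise. A partition matroid lets us prevent this.

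Let $y_a$ be the number of elements that a query takes from part $a$, and let $t$ be the average number it takes from a large group of other parts. Our noise is a random multilinear polynomial in the variables $z_a=y_a-t$, with no constant term. It vanishes on every basis, and it does not change when one element is added to every part. The noise of $o_0$ itself would still violate~\eqref{eq:greedy}. We cancel it with other elements of $O$, which encode the binary digits of its coefficients.

\paragraph{An advantage that looks like noise.}
The advantage of $o_0$ is essentially a multiple of $1-\cos2\pi t$. Since $y_a$ is an integer, this equals $1-\cos2\pi z_a$ for every $a$. We choose a secret index $a^*$ and use a Taylor polynomial of $1-\cos2\pi z_{a^*}$.

This polynomial is not multilinear. However, on a short list of queries, $z_{a^*}$ is very likely to be a linear combination of the other variables in many disjoint ways. Multiplying these combinations expresses each power of $z_{a^*}$ as a multilinear polynomial. On those queries, the advantage is therefore exactly a small change in the coefficients of the noise. An algorithm must evaluate an element many times to learn whether it is $o_0$, and there are at least $n/2$ elements to try.

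\section{Preliminaries}

\paragraph{Set functions.}
We write $S+e$ for $S\cup\{e\}$ and $\Delta_eg(S)=g(S+e)-g(S)$. A function $f$ is monotone and submodular if and only if $\Delta_ef(S)\ge0$ and $\Delta_e\Delta_{e'}f(S)\le0$ for all distinct $e,e'\notin S$. We assume $f(\emptyset)=0$.

Call $g$ a \emph{residual function} if $-g$ satisfies these two inequalities. If $\mu$ is monotone submodular and $\phi$ is convex and nonincreasing, then $\phi\circ\mu$ is a residual function.

\paragraph{Algorithms.}
An algorithm knows the matroid, receives exact real values from the oracle, and outputs an independent set. Its decisions may be arbitrary measurable functions of its random bits and the earlier answers.

\paragraph{Taylor polynomials.}
For $D\equiv2\pmod4$, let $\Phi_D$ be the Taylor polynomial of degree $D$ of $1-\cos2\pi z$ at $0$. It has no constant term, and its coefficients have absolute value at most $\ee^{2\pi}<600$. The standard alternating bounds for the cosine give, for all real $z$,
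\begin{equation}\label{eq:taylor}
0\ \le\ R_D(z):=\Phi_D(z)-(1-\cos2\pi z)\ \le\ \frac{(2\pi|z|)^{D+2}}{(D+2)!}.
\end{equation}

\section{The hard instances}

\subsection{The matroid}

Let $m$ be a sufficiently large integer. In this section and the next, asymptotic notation refers to $m\to\infty$. We treat two settings together:
\[
\text{(A)}\quad L=1,\ D=2;\qquad\qquad\text{(B)}\quad L=\lceil10\log_2m\rceil,\ D=100L+2.
\]
Setting (A) gives Theorem~\ref{thm:feasible}, and setting (B) gives Theorem~\ref{thm:load}. In both, put
\[
d=m^2,\quad N=m^{4D},\quad b=\lceil100\log_2N\rceil,\quad K=N^{10},\quad\sigma=N^{-5},\quad\beta=N^{-6}.
\]
Let $\cA$ be the family of nonempty subsets of $[d]$ of size at most $D$. Then $d\le|\cA|\le d^D=N^{1/2}$. Since $L\le D\le b=O(\log^2m)$, for every fixed $k$ and large $m$ we have
\begin{equation}\label{eq:size}
|\cA|\,(b+3)^{D+k}\le N^{0.6}.
\end{equation}

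Let $n\ge N^{41}$, $s=1+d+b|\cA|$ and $r=s+K$. The matroid has $r$ parts, of four kinds. Each element of the first three kinds carries a \emph{label} $c_e\in\RR^{\cA}$.
\begin{itemize}
\item For $a\in[d]$, the \emph{control part} $P_a$ has $\lfloor n/(4d)\rfloor$ elements, all with label $0$.
\item For $(\alpha,i)\in\cA\times[b]$, the \emph{digit part} $P_{(\alpha,i)}$ consists of two halves of $\lfloor n/(8r)\rfloor$ elements each. One half has label $0$. The other has label $-2^{-i}$ times the unit vector of $\alpha$.
\item The \emph{target part} $P_0$ contains all elements not in another part, so $|P_0|\ge n/2$. Its labels are independent and uniform in $[0,1)^{\cA}$.
\item There are $K$ \emph{clock parts}, each with $\lfloor n/(8r)\rfloor$ elements. Their union is denoted by $C$.
\end{itemize}
We call the $s$ parts of the first three kinds \emph{special}, and the index $j$ always ranges over them. The \emph{cap} $L_j$ of a special part is $L$ if it is a control part and $b$ otherwise.

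\paragraph{The state of a set.}
For an integer $k\ge1$, define the concave nondecreasing function
\[
\psi_k(u)=\begin{cases}u&0\le u\le k,\\ u-(u-k)^2/2&k\le u\le k+1,\\ k+1/2&u\ge k+1.\end{cases}
\]
The \emph{state} $(y,x,t)$ of a set $S$ is given by
\[
y_j=\psi_{L_j}(|S\cap P_j|),\qquad x_j=\one\big[|S\cap P_j|\le L_j\big]\sum_{e\in S\cap P_j}c_e,\qquad t=\psi_b(|S\cap C|/K).
\]
We put $z_j=y_j-t$ and $Z=\big(\prod_{a\in\alpha}z_a\big)_{\alpha\in\cA}$. Note that $Z$ involves only the control parts and $t$, and that $\|\sum_jx_j\|_\infty\le b$.

For a function $g$ of the state, $g(S)$ denotes its value at the state of $S$. When taking derivatives, we treat the $y_j$ and $t$ as independent real variables in $[0,b+1]$. Whenever the function $w$ defined below is involved, we keep the control variables in $[0,L+1]$.

\subsection{The decoy function and the planted function}

Define
\[
G^0=\ee^{-t}\prod_j\Big(1-\frac{z_j}{N}\Big),\qquad
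G=G^0+\beta\ee^{-t}\Big(t-\frac{\sin2\pi t}{2\pi}\Big)-\sigma\ee^{-t}\Big\langle\sum_jx_j,\,Z\Big\rangle .
\]
For each $j$, the function $G$ is affine in the pair $(y_j,x_j)$. Here we use that $x_a=0$ for a control part.

As in~\cite{Von13}, a small concave term will absorb small violations of submodularity. Let $\Lambda=(s+1)(b+3)+1$ and
\begin{align*}
\mu(S)&=\sum_j\min\{|S\cap P_j|,\,b+3\}+\min\{|S\cap C|/K,\,b+3\},\\
A(S)&=N^{-8}\big(\Lambda-\mu(S)\big)^2+\frac{\beta}{m^3}\sum_{a\in[d]}\max\{0,\,L+1-|S\cap P_a|\}^2 .
\end{align*}
Both terms of $A$ are nonnegative residual functions. By~\eqref{eq:size},
\[
A(\emptyset)\le N^{-6.8}+\beta(L+1)^2/m=o(\beta).
\]
The \emph{decoy function} is
\[
f^\circ(S)=1-G(S)+A(\emptyset)-A(S).
\]

\paragraph{The hidden basis.}
Choose a uniformly random \emph{candidate} from each half of each digit part, and one from each other part. Also choose $a^*\in[d]$ uniformly. These choices are independent of each other and of the labels.

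The basis $O$ contains the candidates of the target, control and clock parts. We denote its element in $P_j$ by $o_j$. In the digit part $P_{(\alpha,i)}$, it contains the candidate with nonzero label if the $i$th binary digit of $c_{o_0}(\alpha)$ is $1$, and the other candidate otherwise. Consequently,
\begin{equation}\label{eq:cancel}
\rho:=\sum_jc_{o_j}\quad\text{satisfies}\quad\|\rho\|_\infty\le2^{-b}\le N^{-100}.
\end{equation}
Fix one digit part and denote its index by $\star$.

\paragraph{The marginal values of $O$.}
Fix a smooth function $\chi:\RR\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define the following functions of the state:
\begin{align*}
u_j&=-\frac{\partial G}{\partial y_j}+\sigma\ee^{-t}\langle c_{o_j},Z\rangle+\one[j=0]\,\beta\ee^{-t}(1-\cos2\pi t),\\
v&=K\big(G(y,x,t)-G(y,x,t+1/K)\big),\\
w&=\beta\ee^{-t}\,\chi(t-L)\,R_D(z_{a^*}).
\end{align*}
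The function $u_j$ does not depend on $(y_j,x_j)$. The function $w$ is nonnegative and depends only on $y_{a^*}$ and $t$. Writing $S^-=S\setminus O$, put
\[
U(S)=G(S^-)-\sum_{j:\,o_j\in S}u_j(S^-)-\frac{|S\cap O\cap C|}{K}\,v(S^-)-\one[o_0\in S,\ o_\star\notin S]\,w(S^-).
\]
The \emph{planted function} is
\[
f(S)=1-U(S)+A(\emptyset)-A(S).
\]
Since $G(\emptyset)=1$, both $f$ and $f^\circ$ vanish on the empty set.

\subsection{Monotonicity and submodularity}

We begin with two estimates. For a set $I$ of special indices, let $\partial_I=\prod_{j\in I}\partial/\partial y_j$. Then
\[
\partial_IG^0=(-1/N)^{|I|}\,\ee^{-t}\prod_{j\notin I}(1-z_j/N).
\]
Since $s(b+1)/N=o(1)$, the product is $1+o(1)$ and its first four derivatives in $t$ are $o(1)$. Hence, uniformly,
\begin{equation}\label{eq:main}
(-1)^{|I|+l}\,\partial_I\partial_t^{\,l}G^0=(1+o(1))\,N^{-|I|}\ee^{-t}\qquad(|I|+l\le4).
\end{equation}
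Next, each entry of $Z$ is a product of at most $D$ factors of absolute value at most $b+1$. So~\eqref{eq:size} gives, for $\|q\|_\infty\le b$,
\begin{equation}\label{eq:noise}
\big|\partial_I\partial_t^{\,l}\big(\ee^{-t}\langle q,Z\rangle\big)\big|\le N^{0.6}\ee^{-t}\qquad(|I|+l\le4).
\end{equation}

The first lemma says that~\eqref{eq:greedy} is nearly tight, apart from the term $w$.

\begin{lemma}\label{lem:error}
The function $E=G-\sum_ju_j-v$ and its first two derivatives in $t$ have absolute value at most $N^{-9}$.
\end{lemma}
\begin{proof}
The operator $\partial_t+\sum_j\partial/\partial y_j$ annihilates every function of $(z,x)$. Applying it to $G$ gives
\[
\partial_tG+\sum_j\frac{\partial G}{\partial y_j}=-G+\beta\ee^{-t}(1-\cos2\pi t).
\]
Therefore $\sum_ju_j=G+\partial_tG+\sigma\ee^{-t}\langle\rho,Z\rangle$, and
\[
E=-(v+\partial_tG)-\sigma\ee^{-t}\langle\rho,Z\rangle .
\]
The function $v$ is the average of $-\partial_tG$ over $[t,t+1/K]$. By~\eqref{eq:main} and~\eqref{eq:noise}, the first four derivatives of $G$ in $t$ are $O(1)$. So the first term and its first two derivatives are $O(1/K)=O(N^{-10})$. By~\eqref{eq:cancel} and~\eqref{eq:noise}, the second term and its first two derivatives are at most $N^{-100}$ in absolute value.
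\end{proof}

Call an element $e$ \emph{inert at $S$} if $e\in P_j$ and $|S\cap P_j|\ge L_j+1$, or if $e\in C$ and $|S\cap C|\ge(b+1)K$. Adding such an element does not change the state of $S$ or of any superset of $S$.

\begin{lemma}\label{lem:pieces}
Each of the set functions $G$, $v$, $u_j$, $u_0+w$ and $u_\star-w$ is nonnegative and residual, with one possible exception. In setting (B), suppose that $g$ is one of the last two functions, that $e,e'\in P_{a^*}$, and that $|S\cap P_{a^*}|\le L-2$. Then we only claim $\Delta_e\Delta_{e'}g(S)\ge-2^{1-D}\beta$ for this second difference.
\end{lemma}
\begin{proof}
Let $g$ be one of these functions. The functions $u_j$, $u_0+w$ and $u_\star-w$ do not depend on the parts $P_j$, $P_0$ and $P_\star$, respectively. Differences involving an element of that part, or an inert element, are zero. We exclude these elements from now on.

Write $g=g^0+g^1$, where $g^0$ is obtained by setting $\sigma=\beta=0$. By~\eqref{eq:main}, if $I$ avoids the excluded part and $|I|+l\le2$, then
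\[
(-1)^{|I|+l}\,\partial_I\partial_t^{\,l}g^0\ \ge\ M:=\tfrac12N^{-3}\ee^{-t}.
\]
We also have
\[
|\partial_t^{\,l}g^1|\le N^{-4}\ee^{-t}=o(M)\qquad(l\le2).
\]
For the terms containing $\sigma$, this is~\eqref{eq:noise}. For the trigonometric terms it is immediate. On the support of $w$ we have $|z_{a^*}|\le L+1$, and there $R_D$ and its first two derivatives are $O(\ee^{2\pi(L+1)})\le N$.

In particular $g\ge0$. Adding a non-inert element $e\in P_j$ increases $y_j$ by at least $1/2$. Whatever happens to $x_j$, it follows that
\[
\Delta_eg\le-M/2+o(M)<0\qquad\text{and}\qquad\partial_t\Delta_eg\ge M/2-o(M)>0 .
\]
Also $\partial_tg<0$ and $\partial_t^2g>0$. Since $t$ is a concave nondecreasing function of $|S\cap C|$, this proves all first-order inequalities, and all second-order inequalities that involve a clock element.

It remains to consider two special elements $e$ and $e'$. There are three cases.
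\begin{itemize}
\item They lie in different parts. Then $\Delta_e\Delta_{e'}g\ge M/4-o(M)>0$.
\item They both lie in $P_j$, and $|S\cap P_j|\in\{L_j-1,L_j\}$. The second difference of $y_j$ is then $-1/2$. The function $g^0$ is affine in $y_j$ with slope at most $-M$. So $\Delta_e\Delta_{e'}g\ge M/2-o(M)>0$.
\item They both lie in $P_j$, and $|S\cap P_j|\le L_j-2$. The second difference of $(y_j,x_j)$ is then zero. Apart from $w$, all terms of $g$ are affine in $(y_j,x_j)$. So $\Delta_e\Delta_{e'}g=0$ outside the exceptional case.
\end{itemize}
The exceptional case cannot occur when $L=1$. In setting (B), inequality~\eqref{eq:taylor} gives
\[
0\le w\le\beta\Big(\frac{2\pi\ee(L+1)}{D+2}\Big)^{D+2}\le2^{-D}\beta ,
\]
which implies the stated bound.
\end{proof}

\begin{lemma}\label{lem:submodular}
For every choice of the labels, the candidates and $a^*$, the functions $f^\circ$ and $f$ are monotone and submodular.
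\end{lemma}
\begin{proof}
For $f^\circ$ this follows from Lemma~\ref{lem:pieces}. For $f$ we show that $U+A$ is residual.

First let $o\in O\setminus S$. Then $-\Delta_oU(S)=g(S^-)$, where
\[
g=\begin{cases}
u_0+\one[o_\star\notin S]\,w&\text{if }o=o_0,\\
u_\star-\one[o_0\in S]\,w&\text{if }o=o_\star,\\
u_j&\text{if }o=o_j\text{ and }j\ne0,\star,\\
v/K&\text{if }o\in C.
\end{cases}
\]
By Lemma~\ref{lem:pieces}, this quantity is nonnegative and does not increase when an element outside $O$ is added to $S$. Since $w\ge0$, it does not increase when an element of $O$ is added either. As $A$ is residual, all inequalities involving an element of $O$ hold.

Now let $e,e'\notin O$. We may assume that the elements involved are not inert at $S^-$, since otherwise the corresponding difference of $U$ is zero. By the definition of $E$,
\[
U(S)=\sum_{j:\,o_j\notin S}u_j(S^-)+\Big(1-\frac{|S\cap O\cap C|}{K}\Big)v(S^-)-\one[o_0\in S,\ o_\star\notin S]\,w(S^-)+E(S^-).
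\]
For fixed $S\cap O$, the terms other than $E$ form a nonnegative combination of $v$, the $u_j$, and at most one copy of $u_\star-w$. They satisfy the required inequalities outside the exceptional case of Lemma~\ref{lem:pieces}. In that case $|S\cap P_{a^*}|\le L-1$, so the second term of $A$ has second difference $2\beta/m^3\ge2^{1-D}\beta$, which covers the deficit.

It remains to absorb $E$. Let $h_e=1$ for a special element and $h_e=1/K$ for a clock element. The derivative of $\psi_b$ is bounded by $1$ and is $1$-Lipschitz. So Lemma~\ref{lem:error} gives
\[
|\Delta_eE|\le2N^{-9}h_e,\qquad|\Delta_e\Delta_{e'}E|\le4N^{-9}h_eh_{e'}.
\]
The elements are not inert at $S^-$, and $O$ has one element in each part. Hence adding them to $S$ does not exceed the thresholds $b+3$ in the terms of $\mu$ that they affect. The first term of $A$ therefore has first difference at most $-2N^{-8}h_e$ and second difference $2N^{-8}h_eh_{e'}$. These dominate the differences of $E$.
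\end{proof}

\subsection{The values seen by the algorithm}

Call a set $S$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] $S$ contains at most one candidate.
\item[(R2)] If $S$ contains a candidate from $P_j$, then $|S\cap P_j|\le L_j$. If it contains a candidate from $C$, then $|S\cap C|\le bK$.
\item[(R3)] If $o_0\in S$, then $|S\cap P_{a^*}|\le L$ and $|S\cap C|\le LK$.
\end{itemize}
Regularity does not depend on the labels.

\begin{lemma}\label{lem:regular}
Suppose that $|S\cap O|\le1$ and that $S$ satisfies (R2) and (R3). This holds in particular if $S$ is regular. Then, with $t$ and $z$ taken from the state of $S$,
\[
f(S)=f^\circ(S)+\one[o_0\in S]\,\beta\ee^{-t}\,\Phi_D(z_{a^*}).
\]
\end{lemma}
\begin{proof}
If $S\cap O=\emptyset$, then $U(S)=G(S)$. If $S\cap O$ is a clock element, adding it to $S^-$ increases $t$ by exactly $1/K$. So again $U(S)=G(S)$.

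Suppose that $S\cap O=\{o_j\}$. Adding $o_j$ to $S^-$ increases $(y_j,x_j)$ by $(1,c_{o_j})$. Since $G$ is affine in this pair, it decreases by the first two terms of $u_j$. This proves the claim for $j\ne0$. For $j=0$, condition (R3) gives $\chi(t-L)=1$, and thus
\[
U(S)=G(S)-\beta\ee^{-t}\big(1-\cos2\pi t+R_D(z_{a^*})\big).
\]
By (R3), $y_{a^*}$ is an integer. Hence $\cos2\pi t=\cos2\pi z_{a^*}$, and the expression in parentheses is $\Phi_D(z_{a^*})$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\eps\le\beta/4$. Every independent set $S$ with $|S\cap O|\le1$ satisfies $f(S)<(1-1/\ee-\eps)f(O)$.
\end{lemma}
\begin{proof}
We have $U(O)=E(\emptyset)$, so $f(O)\ge1-N^{-9}$. Extend $S$ to a basis $B$ using elements outside $O$. The state of a basis has $t=1$ and $z=0$, so $G(B)=(1+\beta)/\ee$. A basis satisfies (R2) and (R3), and $\Phi_D(0)=0$. By monotonicity and Lemma~\ref{lem:regular},
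\[
f(S)\le f(B)=f^\circ(B)\le1-\frac{1+\beta}{\ee}+A(\emptyset)\le1-\frac1\ee-\frac\beta3 .
\]
The claim follows since $N^{-9}=o(\beta)$.
\end{proof}

\section{Proof of the lower bounds}

\subsection{Interpolating the advantage}

On regular sets, $f$ and $f^\circ$ differ only by a multiple of $\Phi_D(z_{a^*})$. We now show that on few queries this term can be mistaken for noise. The proof uses bases of maximum volume, also known as barycentric spanners~\cite{AK08}.

\begin{lemma}\label{lem:interpolate}
Let $z^{(1)},\dots,z^{(k)}\in\RR^d$ with $k\le m$. There is a set $X\subseteq[d]$ with $|X|\le Dm$ such that, for every $a\notin X$, some $p\in\RR^{\cA}$ with $\|p\|_\infty\le600$ satisfies
\[
\sum_{\alpha\in\cA}p_\alpha\prod_{a'\in\alpha}z^{(i)}_{a'}=\Phi_D\big(z^{(i)}_a\big)\qquad\text{for all }i\le k.
\]
\end{lemma}
\begin{proof}
For $a\in[d]$ let $\zeta_a=(z_a^{(1)},\dots,z_a^{(k)})\in\RR^k$. We choose disjoint sets $X_1,\dots,X_D\subseteq[d]$ in turn. Among the vectors whose indices have not yet been chosen, take a basis of their span that has maximum volume, and let $X_h$ be its index set. Put $X=X_1\cup\dots\cup X_D$. Then $|X|\le Dm$.

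Let $a\notin X$. For each $h\le D$ we can write $\zeta_a=\sum_{a'\in X_h}\lambda_{a'}\zeta_{a'}$. Replacing $\zeta_{a'}$ by $\zeta_a$ multiplies the volume by $|\lambda_{a'}|$, so $|\lambda_{a'}|\le1$. For $1\le l\le D$, at each of the $k$ points we have
\[
z_a^{\,l}=\prod_{h=1}^l\ \sum_{a'\in X_h}\lambda_{a'}z_{a'}.
\]
The sets $X_h$ are disjoint. So the right side is a homogeneous multilinear polynomial of degree $l$ with coefficients in $[-1,1]$. Substituting these expressions into $\Phi_D$ gives $p$.
\end{proof}

\subsection{Comparing the two executions}

\begin{lemma}\label{lem:hide}
Consider an algorithm with load at most $n\sqrt m$. In setting (A), assume also that it queries only independent sets. When it is run on the random planted function $f$, its output contains at most one element of $O$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
We first run the algorithm on $f^\circ$, which is a valid input by Lemma~\ref{lem:submodular}. This execution is independent of the candidates and of $a^*$. Count the output as a final query, and put $Q=2n\sqrt m$. With sums ranging over the queries $S$, we have
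\begin{equation}\label{eq:load}
\E\sum_S2^{|S\cap P|}\le Q\quad\text{for every part }P,\qquad\text{and}\qquad\E\sum_S2^{|S\cap C|/K}\le Q.
\end{equation}
The second bound follows from the first by convexity. A fixed element is a candidate with probability at most $2/n$ in the target part, at most $5d/n$ in a control part, and at most $9r/n$ in any part.

\medskip\noindent\emph{Step 1: with probability $1-o(1)$, all queries are regular.}
A fixed set $S$ violates (R1) with probability at most $(9r|S|/n)^2$. Moreover,
\[
|S|^2\le r\sum_P|S\cap P|^2\le2r\sum_P2^{|S\cap P|}.
\]
So some query violates (R1) with probability $O(r^4Q/n^2)=O(N^{40}\sqrt m/n)=o(1)$.

In setting (A), all queries are independent, so (R2) and (R3) hold. Consider setting (B). For real numbers $u>k\ge2$ we have $u\le k2^{-k}\cdot2^u$. By~\eqref{eq:load}, some query violates (R2) with probability at most
\[
d\cdot\frac{5d}{n}\cdot L2^{-L}Q+(s+K)\cdot\frac{9r}{n}\cdot b2^{-b}Q=o(1).
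\]
Here we used $2^{-L}\le m^{-10}$ and $2^{-b}\le N^{-100}$.

For (R3), call $S$ \emph{large} if $|S\cap P_{a^*}|>L$ or $|S\cap C|>LK$. The expected number of large queries is at most $2Q2^{-L}$. By Cauchy--Schwarz, some large query contains $o_0$ with probability at most
\[
\frac2n\,\E\sum_{S\text{ large}}|S\cap P_0|\le\frac2n\sqrt{2Q}\sqrt{2Q2^{-L}}=o(1).
\]

\medskip\noindent\emph{Step 2: three more events hold with probability $1-o(1)$.}
\begin{itemize}
\item At most $m$ queries contain $o_0$. Indeed, their expected number is at most $2Q/n=4\sqrt m$.
\item The index $a^*$ is outside the set $X$ obtained by applying Lemma~\ref{lem:interpolate} to the vectors $(z_a)_{a\in[d]}$ of these queries. The set $X$ is independent of $a^*$, so this fails with probability at most $Dm/d=o(1)$.
\item Every coordinate of $c_{o_0}$ lies in $(600/N,\,1-600/N)$. This fails with probability at most $1200|\cA|/N=o(1)$.
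\end{itemize}
Call an outcome \emph{good} if all events of Steps 1 and 2 hold. For a good outcome, let $p$ be the vector given by Lemma~\ref{lem:interpolate} for $a=a^*$. We choose $X$ by a fixed rule from $o_0$ and the sequence of queried sets, and $p$ by a fixed rule from these and $a^*$.

\medskip\noindent\emph{Step 3: every good outcome gives an identical execution on a planted function.}
Fix the random bits of the algorithm, the candidates and $a^*$. Let $\mathcal G$ be the set of target labelings $c$ that make the outcome good. For $c\in\mathcal G$, obtain $c'$ from $c$ by changing one label:
\[
c'_{o_0}=c_{o_0}-\frac\beta\sigma\,p=c_{o_0}-\frac pN .
\]
This label still lies in $[0,1)^{\cA}$. Let $f_{c'}$ be the planted function built from $c'$, the fixed candidates and $a^*$. Its hidden basis depends on $c'$, but it always consists of candidates.

Let $S$ be a query made on $f^\circ_c$. It is regular, so Lemma~\ref{lem:regular} applies to $f_{c'}$. If $o_0\notin S$, then $f_{c'}(S)=f^\circ_{c'}(S)=f^\circ_c(S)$. If $o_0\in S$, then by (R2) its label contributes to $x_0$, and
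\[
f_{c'}(S)=f^\circ_c(S)-\beta\ee^{-t}\langle p,Z\rangle+\beta\ee^{-t}\Phi_D(z_{a^*})=f^\circ_c(S).
\]
By induction, the algorithm makes the same queries and returns the same output on $f_{c'}$ as on $f^\circ_c$. This output contains at most one candidate.

\medskip\noindent\emph{Step 4: the map $c\mapsto c'$ preserves probability.}
The map is injective on $\mathcal G$. Indeed, running the algorithm on $f_{c'}$ recovers the sequence of queried sets, hence $p$, and hence $c$.

Partition $\mathcal G$ according to the sequence of queried sets. There are countably many pieces, each is measurable, and on each the map is a translation. So the image of $\mathcal G$ has the same Lebesgue measure as $\mathcal G$. The labels are uniform, so the two sets have the same probability. Averaging over the random bits, the candidates and $a^*$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
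In setting (B), $\ln N=O(\log^2m)$. So for a small constant $c'>0$, the choice $m=\lfloor\exp(c'\sqrt\ell)\rfloor$ gives $N^{41}\le\ee^\ell$. Then $n\ge N^{41}$ and $\eps\le N^{-41}\le\beta/4$. By Lemmas~\ref{lem:hide} and~\ref{lem:gap}, an algorithm with load at most $n\sqrt m$ finds a $(1-1/\ee-\eps)$-approximation for the random function $f$ with probability $o(1)$. By Lemma~\ref{lem:submodular}, it is therefore not $\eps$-successful. Take $c=c'/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
In setting (A), $N=m^8$, so $m=\lfloor\ee^{\ell/328}\rfloor$ gives $N^{41}\le\ee^\ell$. As above, an $\eps$-successful algorithm that queries only independent sets has load more than $n\sqrt m$. Each query contributes at most $2$ to the load. So on some input the expected number of queries exceeds $n\sqrt m/2\ge n\,\ee^{\ell/700}$.
\end{proof}

\section{Uniform matroids}

We prove Theorem~\ref{thm:uniform} using the sampled greedy algorithm of~\cite{MBKVK15,BFS17}, with one change: the first step is exact. If some element is valuable enough to make the later steps fluctuate, then the first step gains enough to pay for the fluctuation.

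Let $\lambda=C_0\ln r$ for a large constant $C_0$, and let $p=\min\{1,\lambda/r\}$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textsc{SeededSampleGreedy}
\begin{enumerate}
\item Let $S$ consist of an element $e$ that maximizes $f(\{e\})$.
\item Repeat $r-1$ times: sample each element independently with probability $p$. If the sample is nonempty, add to $S$ a sampled element $e$ that maximizes $f(S+e)$.
\item Return $S$.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
All queries have size at most $r$, and their expected number is $O(n\log r)$. If $p=1$, this is the greedy algorithm, which has ratio $1-1/\ee$~\cite{NWF78}. So assume $p=\lambda/r<1$. Let $O$ be an optimum with $|O|=r$, scaled so that $f(O)=1$.

Say that the algorithm has \emph{finished} once $f(S)\ge1-1/\ee$. Until then, let $X_i$ be the gain in step $i$ divided by the value of $1-f(S)$ before that step. We have $X_1\ge1/r$. Put $h=\ee X_1$.

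Consider a step $i\ge2$ before the algorithm has finished, and condition on the past. For $o\in O$ let $x_o=\Delta_of(S)/(1-f(S))$. Then $0\le x_o\le h$, and $\sum_ox_o\ge1$ by~\eqref{eq:greedy}. Call $o$ \emph{high} if $x_o\ge1/r$ and \emph{low} otherwise.

Choose $o$ uniformly among the sampled high elements. If there are none, choose it uniformly among the sampled low elements. Let $Y_i=x_o-1/r$. If no element of $O$ is sampled, or if the algorithm has finished, let $Y_i=0$. Thus $|Y_i|\le h$. Before the algorithm finishes, $X_i\ge1/r+Y_i$ unless the sample misses $O$, which has probability at most $\ee^{-\lambda}$.

We claim that the positive and negative parts of $Y_i$ satisfy $\E Y_i^+\ge(\lambda/2)\,\E Y_i^-$. Let $k\ge1$ be the number of high elements. The claim is trivial if $k=r$. Otherwise let $\Sigma=\sum_{o\text{ high}}(x_o-1/r)$, which is at least $\sum_{o\text{ low}}(1/r-x_o)$. Then
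\[
\E Y_i^+=\big(1-(1-p)^k\big)\frac\Sigma k,\qquad\E Y_i^-\le(1-p)^k\frac{\Sigma}{r-k}.
\]
Hence $\E Y_i^+\ge(\ee^{pk}-1)\frac{r-k}{k}\,\E Y_i^-$. If $k\le r/2$, the factor is at least $p(r-k)\ge\lambda/2$. If $k>r/2$, it is at least $(\ee^{\lambda/2}-1)/r\ge\lambda/2$. This proves the claim.

By convexity on $[-h,0]$ and on $[0,h]$,
\[
\ee^{-20Y_i/h}\le1-\frac{Y_i^+}{2h}+\frac{\ee^{20}\,Y_i^-}{h}.
\]
For large $C_0$, the right side has conditional expectation at most $1$. Markov's inequality then gives $\Pr[\sum_{i\ge2}Y_i\le-h/10]\le\ee^{-2}$.

So with probability at least $1-\ee^{-2}-r\ee^{-\lambda}\ge2/3$, every sample meets $O$ and $\sum_{i\ge2}Y_i>-h/10$. Suppose that this happens and that the algorithm never finishes. Then
\[
\sum_{i=1}^rX_i\ \ge\ \Big(1-\frac{\ee}{10}\Big)X_1+\frac{r-1}{r}\ \ge\ \theta:=1-\frac{\ee}{10r}.
\]
For $r\ge2$ we have $\theta^2/2\ge\ee/10$. By the inequality of arithmetic and geometric means,
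\[
1-f(S)=\prod_{i=1}^r(1-X_i)\le\Big(1-\frac\theta r\Big)^r\le\exp\Big(-\theta-\frac{\theta^2}{2r}\Big)\le\frac1\ee .
\]
This contradicts the assumption that the algorithm never finishes.
\end{proof}

\begin{thebibliography}{MBKVK15}
\small
\bibitem[AK08]{AK08} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 2008.
\bibitem[BF24]{BF24} N.~Buchbinder and M.~Feldman. Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. In \emph{FOCS}, 2024.
\bibitem[BFS17]{BFS17} N.~Buchbinder, M.~Feldman, and R.~Schwartz. Comparing apples and oranges: query trade-off in submodular maximization. \emph{Math. Oper. Res.}, 2017.
\bibitem[BV14]{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.
\bibitem[CCPV11]{CCPV11} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 2011.
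\bibitem[EN19]{EN19} A.~Ene and H.~L. Nguyen. Towards nearly-linear time algorithms for submodular maximization with a matroid constraint. In \emph{ICALP}, 2019.
\bibitem[FGA26]{FGA26} Faster greedy algorithms and a query lower bound for knapsack-constrained monotone submodular maximization. Preprint, arXiv:2612.21633.
\bibitem[FW14]{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 2014.
\bibitem[GKSS26]{GKSS26} A.~Ganz Rozenman, A.~Kulik, R.~Schwartz, and M.~Singh. A Poisson process for submodular maximization. arXiv:2605.03071.
\bibitem[HLVZ23]{HLVZ23} M.~Henzinger, P.~Liu, J.~Vondr\'ak, and D.~W. Zheng. Faster submodular maximization for several classes of matroids. In \emph{ICALP}, 2023. arXiv:2305.00122.
\bibitem[KT24]{KT24} Y.~Kobayashi and T.~Terao. Subquadratic submodular maximization with a general matroid constraint. In \emph{ICALP}, 2024.
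\bibitem[Kuh21]{Kuh21} A.~Kuhnle. Quick streaming algorithms for maximization of monotone submodular functions in linear time. In \emph{AISTATS}, 2021.
\bibitem[LFKK22]{LFKK22} W.~Li, M.~Feldman, E.~Kazemi, and A.~Karbasi. Submodular maximization in clean linear time. In \emph{NeurIPS}, 2022.
\bibitem[LLV20]{LLV20} W.~Li, P.~Liu, and J.~Vondr\'ak. A polynomial lower bound on adaptive complexity of submodular maximization. In \emph{STOC}, 2020.
\bibitem[MBKVK15]{MBKVK15} B.~Mirzasoleiman, A.~Badanidiyuru, A.~Karbasi, J.~Vondr\'ak, and A.~Krause. Lazier than lazy greedy. In \emph{AAAI}, 2015.
\bibitem[NW78]{NW78} G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 1978.
\bibitem[NWF78]{NWF78} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Program.}, 1978.
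\bibitem[PA26]{PA26} M.~Pedramfar and V.~Aggarwal. The origin matters: optimal approximation for monotone submodular maximization with feasible queries. arXiv:2612.41940.
\bibitem[PR25]{PR25} B.~Peng and A.~Rubinstein. A near linear query lower bound for submodular maximization. In \emph{ICML}, 2025.
\bibitem[Ter26]{Ter26} T.~Terao. Nearly-linear query algorithm for submodular maximization subject to a matroid constraint. arXiv:2611.05021.
\bibitem[Von13]{Von13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 2013.
\end{thebibliography}

\end{document}
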